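# Breuil–Kisin $G_K$-modules via the implicit function theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gao's theorem that Breuil–Kisin $G_K$-modules classify lattices in semistable representations, and of his description of the representations of finite $E$-height. The Frobenius equation of a Breuil–Kisin module is a Fredholm equation over $B_{\max}^+$, and this forces the Galois action on its solutions to be analytic. Differentiating the action gives the semistable periods explicitly.

## 1. Introduction

Let $p$ be any prime, $k$ a perfect field of characteristic $p$, and $K$ a totally ramified extension of $K_0=W(k)[1/p]$ of finite degree $e$. Fix a uniformizer $\pi$ and compatible roots $\pi_n=\pi^{1/p^n}$. Put $K_\infty=\bigcup K(\pi_n)$ and $G_\infty=G_{K_\infty}$. Let $E(u)$ be the minimal polynomial of $\pi$ over $K_0$, rescaled so that $E(0)=p$.

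Let $C$ be the completion of $\overline K$, let $A_{\inf}=W(\mathcal O_{C^\flat})$, and let $\nu:A_{\inf}\to W(\bar k)$ be the reduction map. Embed $\mathfrak S=W(k)[[u]]$ in $A_{\inf}$ by $u\mapsto[(\pi_n)_n]$.

A *Breuil–Kisin module* is a finite free $\mathfrak S$-module $\mathfrak M$ with an isomorphism $(\varphi^*\mathfrak M)[1/E]\cong\mathfrak M[1/E]$. It is *effective* if $\varphi(\mathfrak M)\subset\mathfrak M$. It defines a $G_\infty$-representation
$$T(\mathfrak M)=(\mathfrak M\otimes_{\mathfrak S}W(C^\flat))^{\varphi=1}.$$
A *Breuil–Kisin $G_K$-module* is a Breuil–Kisin module with a semilinear $G_K$-action on $\widehat{\mathfrak M}=\mathfrak M\otimes_{\mathfrak S}A_{\inf}$, continuous for the weak topology and commuting with $\varphi$, such that

* (i) $G_\infty$ fixes $\mathfrak M$ pointwise;
* (ii) $G_K$ fixes $\mathfrak M/u\mathfrak M\subset\widehat{\mathfrak M}\otimes_\nu W(\bar k)$ pointwise.

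**Theorem A** ([Gao, Thm. 1.1.11]). *The functor $\mathfrak M\mapsto T(\mathfrak M)$ is an equivalence from Breuil–Kisin $G_K$-modules to $G_K$-stable $\mathbb Z_p$-lattices in semistable representations of $G_K$.*

Let $p^s$ be the number of $p$-power roots of unity in $K^{\rm ur}$. We give the cyclotomic character $\chi$ Hodge–Tate weight $-1$.

**Theorem B** ([Gao, Thm. 1.1.16]). *Let $T$ be a finite free $\mathbb Z_p$-representation of $G_K$. Then $T|_{G_\infty}\cong T(\mathfrak M)$ for an effective $\mathfrak M$ if and only if $T[1/p]|_{G_{K(\pi_s)}}$ extends to a semistable representation of $G_K$ with non-negative Hodge–Tate weights.*

### Previous work

Kisin [Ki] attached Breuil–Kisin modules to semistable representations. The difficulty in both theorems is the opposite direction, which is to prove semistability. Liu [L2] asked whether finite height implies potential semistability. Caruso [Ca] proposed a proof, in which Ozeki found a gap [Gao, App. A]. The exponent $s$ comes from Ozeki's work [Oz].

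Gao's proof of this direction uses:

1. the overconvergence of $(\varphi,\tau)$-modules [GP];
2. the computation of the locally analytic vectors in extended Robba rings [GP];
3. a Frobenius regularization from the Robba ring to the open disc;
4. Kisin's classification of $(\varphi,N_\nabla)$-modules, Kedlaya's slope theory and the Colmez–Fontaine theorem, to construct an auxiliary semistable representation;
5. a comparison of two monodromy operators.

Du–Liu [DL] and Yao [Ya] obtain variants of Theorem A through log prismatic $F$-crystals, extending [BS]. Du [Du] compares these theories using the Fargues–Fontaine curve and the $p$-adic monodromy theorem. Mondal's recent relative version [Mo] takes Theorem B as an input.

### What is new

We prove both theorems in full, with no case distinction at $p=2$. We use none of 1–5 to prove semistability, and no prisms, curve or monodromy theorem. Two new steps replace them.

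* **Analyticity** (Proposition 7). Elements of $\mathfrak M$ have analytic Galois orbits, by the implicit function theorem for linear equations in a Banach space.
* **Descent** (Proposition 8). After an explicit correction, the derivative of the orbit defines a map from a Breuil–Kisin module of twice the rank. Its coefficients are therefore power series in $u$.

Besides Fontaine's foundations, we quote only Kisin's existence theorem, (K) below. As in [Gao], it supplies the underlying $\mathfrak S$-module of a representation already known to be semistable. We never use it to prove semistability.

Several ingredients are borrowed. The idea of differentiating the Galois action and dividing by Liu's element $\mathfrak t$ [L1] comes from [Ca, Gao]. The usefulness of $B^+_{\max}$ for Breuil–Kisin modules appears in [Ba]. Lemma 6 ends with an interpolation of iterates in the manner of Bell and Poonen [Po]. Proposition 9 begins with Dwork's trick, as in [Ki, Lem. 1.2.6].

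## 2. Notation and quoted results

Fix a compatible system $\varepsilon$ of primitive $p$-power roots of unity. Put
$$\mu=[\varepsilon]-1,\qquad t=\log[\varepsilon],\qquad x=u^e/p.$$
With hats denoting $p$-adic completion, put
$$\mathcal O_{\mathcal E}=\mathfrak S[1/u]^\wedge,\qquad S=\mathfrak S[x]^\wedge[1/p],\qquad B=A_{\inf}[x]^\wedge[1/p]=B^+_{\max}.$$

Define $c:G_K\to\mathbb Z_p$ by $g(u)=[\varepsilon]^{c(g)}u$, so that $c(gg')=c(g)+\chi(g)c(g')$. Since $X^{p^n}-\pi$ is irreducible over $K^{\rm ur}$, the map $c$ is surjective, even on inertia. It induces a homeomorphism $G_K/G_\infty\cong\mathbb Z_p$, and $c^{-1}(p^n\mathbb Z_p)=G_{K(\pi_n)}$.

Let $B_{\log}=B[1/t][\ell]$, where $\ell$ is a variable with $\varphi(\ell)=p\ell$ and $g(\ell)=\ell+c(g)t$. It maps to $B_{\rm dR}$ by $\ell\mapsto\log(u/\pi)$.

We use the following results.

**(F1)** ([F1, A.1.2]; see [Ki, §2.1].) The $\mathbb Z_p$-module $T(\mathfrak M)$ is finite free, and $T(\mathfrak M)\otimes W(C^\flat)=\mathfrak M\otimes W(C^\flat)$. Moreover
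$$\operatorname{Hom}_{G_\infty}(T(\mathfrak N),T(\mathfrak M))=\operatorname{Hom}_\varphi(\mathfrak N\otimes\mathcal O_{\mathcal E},\mathfrak M\otimes\mathcal O_{\mathcal E}).$$

**(F2)** ([F2, §5.1].) Each of $E$ and $\mu/\varphi^{-1}(\mu)$ generates the kernel of $\theta:A_{\inf}\to\mathcal O_C$. An element of $A_{\inf}$ killed by $\theta\varphi^n$ for all $n\ge0$ lies in $\mu A_{\inf}$.

**(F3)** ([Co, §III.2], [F2].) The ring $B\subset B_{\rm dR}^+$ is a $\mathbb Q_p$-Banach algebra on which $G_K$ acts continuously by isometries. Its Frobenius is continuous and injective, and $\varphi(B)\subset B^+_{\rm cris}\subset B$. Hence $B_{\log}$ can replace $B_{\rm st}$: a representation $V$ is semistable if and only if $V\otimes B_{\log}$ has an invariant basis. For $K'/K$ finite with residue field $k'$, we have $B_{\log}^{G_{K'}}=W(k')[1/p]$. Finally,
$$B[1/t]^{\varphi=1}\cap B^+_{\rm dR}=\mathbb Q_p.$$

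**(K)** ([Ki, 1.3.15, 2.1.5, 2.1.15], in covariant form.) Every $G_\infty$-stable lattice in a semistable representation with non-negative Hodge–Tate weights is isomorphic to $T(\mathfrak M)$ for an effective $\mathfrak M$.

The ring $S$ consists of the series in $K_0[[u]]$ that converge on the disc $|u|\le|\pi|$. It embeds in $B$, because its map to $B_{\rm dR}^+$ is Taylor expansion in the uniformizer $u-\pi$. For the norm $\|\sum a_iu^i\|=\max|a_i||\pi|^i$, both $\varphi$ and $\partial=u\frac{d}{du}$ have norm at most $1$, and
$$\|\varphi^n(f)\|\le|\pi|^{p^n-1}\|f\|\qquad(f\in uS).\tag{1}$$
Apply this to $f=E/p-1$, which has norm $1$. We find that $\lambda_0=\prod_{n\ge0}\varphi^n(E/p)$ converges in $S$, and that $\varphi(E)$ and $\varphi(\lambda_0)$ are units of $S$.

**Lemma 1.** *The field $K^{\rm ur}K_\infty$ contains exactly $p^s$ roots of unity of $p$-power order. There is $\tau\in G_K$ with $\chi(\tau)=1$ and $c(\tau)\ne0$.*

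*Proof.* If $s=0$, use that $[K^{\rm ur}(\zeta_p):K^{\rm ur}]$ is prime to $p$. Otherwise let $\zeta$ have order $p^s$. Suppose $\zeta$ is a $p$-th power in $K^{\rm ur}(\pi_{n+1})$ but not in $K'=K^{\rm ur}(\pi_n)$. Kummer theory gives $\zeta\in\pi_n^j(K'^\times)^p$ with $p\nmid j$. This is impossible, since $\pi_n$ is a uniformizer of $K'$.

It follows that $K_\infty/K$ is not Galois. So $K_\infty$ is not contained in the cyclotomic extension, and $\tau$ exists. ∎

## 3. The Frobenius equation

Vectors and bases are written as rows. For a $d\times d$ matrix $A$, put
$$F_A(y)=\varphi(y)-yA.$$

**Lemma 2.** *Let $A\in M_d(A_{\inf})$. Then $F_A$ maps $A_{\inf}^d$ onto itself. If $y\in W(C^\flat)^d$ and $F_A(y)\in A_{\inf}^d$, then $y\in A_{\inf}^d$.*

*Proof.* For $z\in A_{\inf}^d$, the equation $F_A(y)=z$ reduces modulo $p$ to $y_i^p=\sum_jy_jA_{ji}+z_i$. These equations define a finite free $\mathcal O_{C^\flat}$-algebra of rank $p^d$. So they have a solution in the algebraically closed field $C^\flat$, and every solution is integral. Both claims follow by successive approximation modulo powers of $p$. ∎

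**The element $\mathfrak t$.** Write $E=a\mu/\varphi^{-1}(\mu)$ with $a\in A_{\inf}^\times$. The equation $\varphi(b)=ab$ has a unit solution modulo $p$, which lifts to a solution $b\in A_{\inf}^\times$ by Lemma 2. Put $\mathfrak t=b\varphi^{-1}(\mu)$. This is a unit of both $W(C^\flat)$ and $B_{\rm dR}^+$, and
$$\varphi(\mathfrak t)=E\mathfrak t\in\mu A_{\inf}^\times.$$
The nonzero element $\lambda_0\mathfrak t/t$ is fixed by $\varphi$ and lies in $B_{\rm dR}^+$, so it lies in $\mathbb Q_p^\times$. Thus
$$t=\lambda\mathfrak t\quad\text{with }\lambda\in S,\ \varphi(\lambda)\in S^\times.\tag{2}$$
In particular, $G_\infty$ acts on $\mathfrak t$ through $\chi$.

**The period matrix.** Given $\mathfrak M$ of rank $d$, choose bases $\mathbf m$ of $\mathfrak M$ and $\mathbf v$ of $T(\mathfrak M)$. Write
$$\varphi(\mathbf m)=\mathbf mA,\qquad \mathbf m=\mathbf vY,\qquad\text{so that}\quad\varphi(Y)=YA.$$
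Choose $h\ge0$ with $E^hA^{\pm1}\in M_d(\mathfrak S)$. Applying Lemma 2 to the rows of $\mathfrak t^hY$ and the columns of $\mathfrak t^hY^{-1}$ gives
$$Y\in GL_d(A_{\inf}[1/\mathfrak t]).\tag{3}$$
If $\mathfrak M$ is effective, Lemma 2 also gives $Y\in M_d(A_{\inf})$.

The next lemma is [Ki, Prop. 2.1.12]. We include a short proof by counting poles; compare [BS, §7].

**Lemma 3.** *The functor $T$ from Breuil–Kisin modules to $G_\infty$-representations is fully faithful. Equivalently, a linear map $\mathfrak N\otimes W(C^\flat)\to\mathfrak M\otimes W(C^\flat)$ commuting with $\varphi$ and $G_\infty$ sends $\mathfrak N$ into $\mathfrak M$.*

*Proof.* Let $w$ be the matrix of such a map. By (F1) and (3), for some $n\ge 0$ its entries lie in the $\mathfrak S$-module
$$I=\{y\in\mathcal O_{\mathcal E}:\mathfrak t^ny\in A_{\inf}\}.$$
We have $I\cap p\mathcal O_{\mathcal E}=pI$, and valuations on $I/pI\subset k((u))$ are bounded below. So $I/pI$ is generated by one element, and by successive approximation so is $I$. Since $1\in I$, we get $I\subset\operatorname{Frac}\mathfrak S$. Thus $w$ is meromorphic on the open unit disc, with finitely many poles.

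We have $A\varphi(w)=wA'$, where $A'$ is the Frobenius matrix of $\mathfrak N$. Hence $w$ and $\varphi(w)$ have the same pole orders away from the zeros of $E$. There is no pole at $0$, since $\varphi$ multiplies its order by $p$.

Suppose there are poles, and let $r_1\le r_2$ be their least and greatest absolute values. Then $w$ has a pole of absolute value $r_1$, while $\varphi(w)$ has none. Also $\varphi(w)$ has a pole of absolute value $r_2^{1/p}$, while $w$ has none. So $r_1=|\pi|=r_2^{1/p}$, which is absurd. By Weierstrass preparation, $w$ has entries in $\mathfrak S[1/p]\cap\mathcal O_{\mathcal E}=\mathfrak S$. ∎

For the rest of this section, $\mathfrak M$ is effective.

**Lemma 4.** *Let $(\Lambda,\Lambda')$ be $(\mathfrak S,S)$ or $(A_{\inf},B)$, and let $P\in M_n(\mathfrak S)$. Every $n\times d$ matrix $Z$ over $\Lambda'$ can be written as*
$$Z=P\varphi(M)-MA+Q$$
*with $M$ over $\Lambda'$ and $Q$ over $\Lambda[1/p]$.*

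*Proof.* Put $\Lambda^\circ=\Lambda[x]^\wedge$. We may assume $Z$ is over $\Lambda^\circ$. Since $E/p\in W(k)^\times x+\mathfrak S$, the element $q=x^{h+1}(E/p)^h$ is a polynomial in $x$ over $\mathfrak S$ of degree $2h+1$ with unit leading coefficient. Euclidean division gives $\Lambda[x]\subset p^{-2h}\Lambda+q\Lambda[x]$. Therefore
$$Z\equiv Q_0+qZ_0\pmod{p\Lambda^\circ}$$
with $Q_0$ over $p^{-2h}\Lambda$ and $Z_0$ over $\Lambda^\circ$.

The matrix $M_0=-qZ_0A^{-1}$ is over $p^{-h}x^{h+1}\Lambda^\circ$. Since $\varphi(x)=p^{p-1}x^p$, the matrix $\varphi(M_0)$ is over $p\Lambda^\circ$. Hence
$$Z=P\varphi(M_0)-M_0A+Q_0+pZ'$$
with $Z'$ over $\Lambda^\circ$. Repeat with $Z'$. The resulting series $\sum p^iM_i$ and $\sum p^iQ_i$ converge over $p^{-h}\Lambda^\circ$ and $p^{-2h}\Lambda$ respectively. ∎

**Corollary 5.** *The map $F_A:B^d\to B^d$ is surjective, with finite-dimensional kernel $\mathbb Q_p^dY$. If $y\in B^d$ and $F_A(y)\in A_{\inf}[1/p]^d$, then $y\in A_{\inf}[1/p]^d$.*

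*Proof.* Surjectivity follows from Lemmas 4 and 2. If $F_A(y)=0$, then $yY^{-1}$ is fixed by $\varphi$. Its entries lie in $B[1/\mathfrak t]\subset B[1/t]\cap B_{\rm dR}^+$, hence in $\mathbb Q_p$. For the last claim, Lemma 2 shows that $y$ differs from a vector over $A_{\inf}[1/p]$ by an element of the kernel, and $Y$ is over $A_{\inf}$. ∎

## 4. The Galois action is analytic

A function of $c\in\mathbb Z_p$ with values in a Banach space is called *analytic* if it is given near $c=0$ by a convergent power series.

**Lemma 6.** *Let $F_c$ be an analytic family of bounded operators on a $\mathbb Q_p$-Banach space $H$. Assume that $F_0$ is surjective with finite-dimensional kernel. Let $c\mapsto y_c\in H$ be continuous, with $F_c(y_c)=0$. Suppose there are linear isometries $\tau_j$ of $H$ tending pointwise to the identity, and nonzero $a_j\to0$ in $\mathbb Z_p$, such that*
$$\tau_j(y_c)=y_{c+a_j}.$$
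*Then $c\mapsto y_c$ is analytic.*

*Proof.* We first reduce to finite dimension. Choose a continuous projection $\mathrm{pr}:H\to H_0=\ker F_0$. The map
$$(F_c,\mathrm{pr}):H\to H\oplus H_0$$
is bijective at $c=0$. By the open mapping theorem and the geometric series, it has an analytic inverse near $0$. Let $J_c:H_0\to H$ be the restriction of this inverse to $H_0$. Then $J_0$ is the inclusion. With $z_c=\mathrm{pr}(y_c)$, we have for small $c$
$$y_c=J_cz_c,\qquad z_{c+a_j}=R_j(c)z_c,\qquad\text{where }R_j(c)=\mathrm{pr}\,\tau_jJ_c\in\operatorname{End}(H_0).$$
It suffices to show that $z_c$ is analytic.

For a power series, put $\|\sum\psi_ic^i\|_r=\sup\|\psi_i\|r^i$. We have
$$R_j(c)-1=\mathrm{pr}\,\tau_j(J_c-J_0)+\mathrm{pr}\,(\tau_j-1)|_{H_0}.$$
Choose $r$ so small that the formulas above hold for $|c|\le r$ and the first term has norm at most $p^{-2}$ for all $j$. Since $\dim H_0<\infty$, we can then fix $j$ so that the second term has norm at most $p^{-2}$ and $|a_j|\le p^{-2}r$. Write $R=R_j$ and $a=a_j$.

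On the Banach space of $\operatorname{End}(H_0)$-valued series with $\|\psi_i\|r^i\to0$, define
$$(L\psi)(c)=\psi(c+a)R(c).$$
Since $\|\psi(c+a)-\psi(c)\|_r\le(|a|/r)\|\psi\|_r$, we have $\|L-1\|\le p^{-2}$. For integers $n\ge0$,
$$z_{na}=R((n-1)a)\cdots R(a)R(0)\,z_0=(L^n1)(0)\,z_0.$$
Now $L^n=\exp(n\log L)$ is a power series in $n$ that converges on $\mathbb Z_p$. By continuity, $z_c$ is given by a convergent power series on $a\mathbb Z_p$. ∎

**Setting for the rest of §4 and for §5.** Let $\mathfrak M$ be effective, and suppose the $G_\infty$-action on $T=T(\mathfrak M)$ is extended to a continuous action of $G_K$. Put $V=T[1/p]$. The entries of $\mathbf m=\mathbf vY$ lie in $T\otimes A_{\inf}\subset V\otimes B$, on which $G_K$ acts diagonally, and they are fixed by $G_\infty$. By (2) and (3), $\mathbf m$ is a basis of both $V\otimes B[1/t]$ and $V\otimes B_{\rm dR}^+$.

Let $y$ be a $G_\infty$-fixed element of $B$ or $V\otimes B$, or a matrix of such elements. Put $y_c=g(y)$ for any $g$ with $c(g)=c$. This is continuous in $c$, and
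$$g(y_c)=y_{c(g)+\chi(g)c}\qquad(g\in G_K).\tag{4}$$
If $y_c$ is analytic, let $\nabla y$ be its derivative at $0$. The operator $\nabla$ satisfies the Leibniz rule and commutes with $\varphi$.

For $f\in S$ and $c\in p^2\mathbb Z_p$, we have $f_c=\sum_n(ct)^n\partial^nf/n!$. So $f_c$ is analytic and $\nabla f=t\,\partial f$.

**Proposition 7.** *The function $c\mapsto\mathbf m_c$ is analytic.*

*Proof.* Apply Lemma 6 to $H=(V\otimes B)^d$ and $F_c(y)=\varphi(y)-yA_c$. This family is analytic, $F_c$ kills $\mathbf m_c$, and Corollary 5 gives the hypothesis on $F_0$. With $\tau$ as in Lemma 1, take $\tau_j=\tau^{j!}$ and $a_j=j!\,c(\tau)$. Then $\tau_j\to1$ in $G_K$, and $\tau_j(\mathbf m_c)=\mathbf m_{c+a_j}$ by (4). ∎

## 5. The semistable periods

**Proposition 8.** *We have $\nabla\mathbf m\in\mathfrak t\,\mathbf m\,M_d(S)$.*

*Proof.* Differentiating $\varphi(\mathbf m)=\mathbf mA$ and using (2) gives
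$$F_A(\nabla\mathbf m)=\mathfrak t\,\mathbf m\,\lambda\,\partial A.$$
For $M\in M_d(S)$ we also have
$$F_A(\mathfrak t\,\mathbf mM)=\mathfrak t\,\mathbf m\,(EA\varphi(M)-MA).$$
By Lemma 4 with $P=EA$, we can choose $M$ so that $y=\nabla\mathbf m-\mathfrak t\,\mathbf mM$ satisfies
$$F_A(y)=\mathfrak t\,\mathbf mQ\quad\text{with }Q\in M_d(\mathfrak S[1/p]).$$
By Corollary 5, the entries of $y$ lie in $T\otimes A_{\inf}[1/p]$. Choose $n$ so that $p^ny$ and $p^nQ$ are integral, and put
$$\mathbf w=p^ny/\mathfrak t\in(T\otimes W(C^\flat))^d=(\mathfrak M\otimes W(C^\flat))^d.$$

By (4), $G_\infty$ acts on $\nabla\mathbf m$ through $\chi$, as it does on $\mathfrak t$. So $G_\infty$ fixes $\mathbf w$. Moreover
$$\varphi(\mathbf m,\mathbf w)=(\mathbf m,\mathbf w)\begin{pmatrix}A&p^nQ/E\\0&A/E\end{pmatrix}.$$
This matrix lies in $GL_{2d}(\mathfrak S[1/E])$, so it defines a Breuil–Kisin module $\mathfrak N$. Sending the basis of $\mathfrak N$ to $(\mathbf m,\mathbf w)$ gives a map as in Lemma 3. Hence $\mathbf w\in\mathbf m\,M_d(\mathfrak S)$, and $\nabla\mathbf m=\mathfrak t(\mathbf mM+p^{-n}\mathbf w)$ has the required form. ∎

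**Proposition 9.** *There are $U\in GL_d(S)$ with $U\equiv1\pmod u$ and a nilpotent $N\in M_d(K_0)$ such that the basis*
$$\mathbf d=\varphi(\mathbf m)\,U\exp(-\ell N)$$
*of $V\otimes B_{\log}$ is fixed by $G_{K(\pi_n)}$ for some $n$. In particular, $V$ is potentially semistable.*

*Proof.* We first make Frobenius constant. Since $\varphi(E)\in S^\times$, we have $\varphi(A)\in GL_d(S)$. Let $D\in GL_d(K_0)$ be its constant term, and put $\Psi(X)=\varphi(A)\varphi(X)D^{-1}$. Then
$$\|\Psi^n(X)\|\le(\|\varphi(A)\|\,\|D^{-1}\|)^n\,\|\varphi^n(X)\|.$$
As $\Psi(1)-1$ is divisible by $u$, estimate (1) shows that $\Psi^n(1)$ converges to a fixed point $U\equiv1\pmod u$. For large $n$, the matrix $\varphi^n(U)$ is close to $1$, so $U=\Psi^n(U)$ is invertible. The basis $\mathbf f=\varphi(\mathbf m)U$ of $V\otimes B[1/t]$ satisfies
$$\varphi(\mathbf f)=\mathbf fD.$$

By Proposition 7, $\mathbf f_c$ is analytic. By (2), $\varphi(\mathfrak t)\in tS$. So Proposition 8 and the Leibniz rule give
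$$\nabla\mathbf f=t\,\mathbf fN\quad\text{for some }N\in M_d(S).$$
Differentiating $\varphi(\mathbf f)=\mathbf fD$ gives $N=pD\varphi(N)D^{-1}$. Comparing the lowest nonconstant terms in $u$ shows that $N$ is constant. The coefficients of its characteristic polynomial $X^d+\sum_{i\ge1}\alpha_iX^{d-i}$ satisfy $\alpha_i=p^i\varphi(\alpha_i)$. They therefore vanish, and $N$ is nilpotent.

By Lemma 1, $c(\ker\chi)$ is a nonzero closed subgroup of $\mathbb Z_p$, hence open. Applying elements of $\ker\chi$ to $\nabla\mathbf f=t\,\mathbf fN$ and using (4), we get $\frac{d}{dc}\mathbf f_c=t\,\mathbf f_cN$ for all small $c$. Since $\mathbf f_c$ is analytic,
$$\mathbf f_c=\mathbf f\exp(ctN)$$
on some $p^n\mathbb Z_p$. As $g(\ell)=\ell+c(g)t$, the group $G_{K(\pi_n)}$ fixes $\mathbf d=\mathbf f\exp(-\ell N)$. ∎

## 6. Proof of Theorem A

**Proposition 10.** *Let $\mathfrak M$ be any Breuil–Kisin module, and suppose the $G_\infty$-action on $T=T(\mathfrak M)$ is extended to a continuous action $\rho$ of $G_K$. Then $\widehat{\mathfrak M}$ is $G_K$-stable in $T\otimes W(C^\flat)$. Condition* (ii) *holds if and only if $V=T[1/p]$ is semistable.*

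*Proof.* We have $g(\mathbf m)=\mathbf mX_g$, where
$$X_g=Y^{-1}\rho(g)\,g(Y).\tag{5}$$
We must show that $X_g\in M_d(A_{\inf})$, and that $V$ is semistable if and only if $\nu(X_g)=1$ for all $g$.

*The effective case.* By (3), $\varphi(X_g)$ has entries in $A_{\inf}[1/\mu]$, which is a subring of both $W(C^\flat)$ and $B[1/t]$. The bases $\mathbf d$ and $g(\mathbf d)$ are fixed by a common open subgroup. So (F3) gives
$$g(\mathbf d)=\mathbf d\,b_g\quad\text{with }b_g\in GL_d(W(\bar k)[1/p]).$$
Insert the definition of $\mathbf d$ and compare constant terms in $\ell$. This gives
$$\varphi(X_g)=U\,b_g\exp(c(g)tN)\,g(U)^{-1}\in M_d(B).\tag{6}$$

If $b\in B$ and $\mu b\in A_{\inf}$, then every $\theta\varphi^n$ kills $\mu b$, so $b\in A_{\inf}$ by (F2). By induction, $B\cap A_{\inf}[1/\mu]=A_{\inf}$. Since $\varphi$ is bijective on $A_{\inf}$, we conclude that $X_g\in M_d(A_{\inf})$.

The map $\nu$ extends to $B\to W(\bar k)[1/p]$, and it kills $u$ and $t$. Applying it to (6) gives
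$$b_g=\varphi(\nu(X_g)).$$
So (ii) holds if and only if $G_K$ fixes $\mathbf d$, and in that case $V$ is semistable. Conversely, suppose $V\otimes B_{\log}$ has a $G_K$-fixed basis. It differs from $\mathbf d$ by a matrix over $B_{\log}^{G_{K(\pi_n)}}=K_0$, so $G_K$ fixes $\mathbf d$.

*The general case.* Replace $T$ by $T(-h)$ and $\mathbf m$ by $\mathfrak t^h\mathbf m$, which is $G_\infty$-fixed for the twisted action. The Frobenius matrix becomes $E^hA$, so the new module is effective. The matrix $X_g$ becomes $\kappa_g^hX_g$, where $\kappa_g=g(\mathfrak t)/(\chi(g)\mathfrak t)$.

The effective case, applied to the semistable lattice $\mathbb Z_p(-1)$, shows that $\kappa_g\in A_{\inf}$ and $\nu(\kappa_g)=1$. In particular $\kappa_g$ is a unit. So the twist affects neither assertion. ∎

*Proof of Theorem A.* Let $\mathfrak M$ be a Breuil–Kisin $G_K$-module. Then $G_K$ acts on $T(\mathfrak M)$, and by (i) this extends the usual $G_\infty$-action. The identification $T(\mathfrak M)\otimes W(C^\flat)=\widehat{\mathfrak M}\otimes W(C^\flat)$ is equivariant. Formula (5), read in $W(C^\flat)$ with its weak topology, shows that $g\mapsto\rho(g)$ is continuous if and only if $g\mapsto X_g$ is. By Proposition 10, $T(\mathfrak M)[1/p]$ is semistable. So the functor is well defined.

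By Lemma 3, a $G_K$-map $T(\mathfrak N)\to T(\mathfrak M)$ comes from a unique map of Breuil–Kisin modules. That map is $G_K$-equivariant over $W(C^\flat)$, hence over $A_{\inf}$. So the functor is fully faithful.

Let $T$ be a $G_K$-stable lattice in a semistable representation. By (K) and twisting as above, $T|_{G_\infty}\cong T(\mathfrak M)$ for some Breuil–Kisin module $\mathfrak M$. Proposition 10 and (5) make $\mathfrak M$ a Breuil–Kisin $G_K$-module with $T(\mathfrak M)\cong T$. So the functor is essentially surjective. ∎

## 7. Proof of Theorem B

The "if" direction follows from (K), since $G_\infty\subset G_{K(\pi_s)}$. For the converse we are in the setting of §5, and we keep its notation. Put $K'=K(\pi_s)$.

**Step 1: $G_{K'}$ fixes $\mathbf d$.** The stabilizer $\Gamma$ of $\mathbf d$ contains $G_\infty$, so it is a union of fibres of $c$. On the inertia group $I_K$, the map $g\mapsto b_g$ is a homomorphism. Hence $\Gamma\cap I_K$ is normal in $I_K$.

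By Lemma 1 there is $\gamma\in I_K\cap G_\infty$ with $v_p(1-\chi(\gamma))=s$. For every $g\in I_K$,
$$g\gamma g^{-1}\in\Gamma\qquad\text{and}\qquad c(g\gamma g^{-1})=(1-\chi(\gamma))\,c(g).$$
Since $c(I_K)=\mathbb Z_p$, we get $\Gamma\supset c^{-1}(p^s\mathbb Z_p)=G_{K'}$.

**Step 2: extending the action.** Let $*$ be the semilinear $G_K$-action on $V\otimes B_{\log}$ and on $V\otimes B_{\rm dR}$ that fixes $\mathbf d$. By Step 1, it agrees with the given action on $G_{K'}$. We show that it preserves
$$V=(V\otimes B[1/t])^{\varphi=1}\cap(V\otimes B^+_{\rm dR}).$$

It preserves $V\otimes B[1/t]$ because $g*\mathbf f=\mathbf f\exp(c(g)tN)$. It commutes with $\varphi$ because $ND=pD\varphi(N)$ gives $\varphi(\mathbf d)=\mathbf dD$.

By Step 1, $V|_{G_{K'}}$ is de Rham, and $\mathbf d$ is a $K'$-basis of $\mathcal D=(V\otimes B_{\rm dR})^{G_{K'}}$. The de Rham comparison isomorphism identifies the filtrations, so
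$$V\otimes B_{\rm dR}^+=\sum_i t^{-i}B_{\rm dR}^+\cdot\operatorname{Fil}^i\mathcal D.$$
Now $\mathbf m$ is a basis of $V\otimes B_{\rm dR}^+$, and $\mathbf d=\mathbf m\Pi$ with
$$\Pi=AU\exp(-N\log(u/\pi))=\sum_{j\ge0}\Pi_j(u-\pi)^j,\qquad\Pi_j\in M_d(K).$$
For a column $a\in K'^d$, we thus have $\mathbf da\in\operatorname{Fil}^i\mathcal D$ if and only if $\Pi_ja=0$ for all $0\le j<i$. These equations have coefficients in $K$. So $\operatorname{Fil}^i\mathcal D$ is spanned by $*$-fixed vectors, and $*$ preserves $V\otimes B_{\rm dR}^+$.

Therefore $*$ restricts to an action of $G_K$ on $V$. Writing $\mathbf f=\mathbf vZ$, its matrix is $Z\exp(c(g)tN)\,g(Z^{-1})$, which is continuous in $g$. This representation is semistable because $\mathbf d$ is an invariant basis. Its Hodge–Tate weights are non-negative because $\operatorname{Fil}^0\mathcal D=\mathcal D$. It extends $V|_{G_{K'}}$, as required. ∎
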